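\documentclass[reqno]{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\ii}{\mathrm{i}}
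\newcommand{\lm}{\lambda}
\newcommand{\sap}{\sigma_{\mathrm{app}}}
\newcommand{\spp}{\sigma_{++}}
\newcommand{\smm}{\sigma_{--}}
\newcommand{\snd}{\sigma_{00}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jn}[1]{\langle #1\rangle}

\title[Definite type spectra of tensor sums and waveguides]
{Definite type spectra of tensor sums and waveguides: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lotoreichik and Siegl on spectral
points of definite type of the operator $T_1\otimes I_2+I_1\otimes T_2$.
The proof takes place in the algebraic tensor product and needs neither metric
operators nor a decomposition of the closure. It also removes the assumption of
sectoriality and gives the optimal form of the angle condition.
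For the $\PT$-symmetric waveguide, we recover the complete description of the
spectra of definite type by integrating one quadratic inequality, with no
spectral projections of the transversal operator.
\end{abstract}

\maketitle

%********************************************************
\section{Introduction}
%********************************************************

A bounded symmetric involution $J$ in a Hilbert space defines the indefinite
product $[f,g]:=(Jf,g)$. An approximate eigenvalue of a closed operator $T$ is
of \emph{definite type} if $[f_n,f_n]$ eventually has one fixed sign, and stays
away from zero, along all corresponding approximate eigensequences.
This notion goes back to~\cite{LaMM,LMM}. It is useful for operators with the
symmetry $T=JT^*J$, since their points of definite type are real, the resolvent
grows near them at most like $|\Im\lm|^{-1}$, and these properties survive
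small perturbations with the same symmetry; see~\cite{ABJT,AJT,PT}.

Lotoreichik and Siegl~\cite{LS} located such points for the tensor sum
\begin{equation}\label{eq:sum}
	T_1\otimes I_2+I_1\otimes T_2 .
\end{equation}
In their main theorem, \cite[Thm.~2.5]{LS}, each $T_k$ is m-sectorial and splits
into a uniformly positive part, a uniformly negative part and a remainder.
The sum~\eqref{eq:sum} then has nine blocks, and the type of $\lm$ is read off
from the blocks whose spectra contain $\lm$. Their proof, the only one we know,
constructs metric operators that make the two splittings orthogonal. It then
takes the tensor product of these metrics, decomposes the closure
of~\eqref{eq:sum} orthogonally, and treats three cases in turn.

We prove this theorem in two short steps; see Theorem~\ref{thm:main} and
Corollary~\ref{cor:LS}. As in~\cite{LS}, we discard the components of an
approximate eigensequence in the blocks for which $\lm$ is regular. However,
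this requires no orthogonality and can be done on finite sums of elementary
tensors, so the metric operators and the decomposition of the closure drop out.
The remaining components are measured by the indefinite product itself, and one
inequality then covers all three cases. The resulting statement is stronger in
three respects:
\begin{enumerate}[(i)]
	\item $T_1$ and $T_2$ need not be sectorial;
	\item only the approximate point spectra of the other blocks must be avoided;
	\item the angle condition takes its optimal form, see Remark~\ref{rem:sharp}.
\end{enumerate}

The principal application in~\cite{LS} is the description of the spectra of
definite type of the $\PT$-symmetric waveguide of Borisov and
Krej\v{c}i\v{r}\'{\i}k~\cite{BK}; see \cite[Thm.~3.6]{LS}. It is derived there
from the abstract theorem by means of finite sums of Riesz projections, further
metric operators and the spectra of the truncated blocks, with a separate
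proposition for the reverse inclusions. We take a different route.
Being of positive type is equivalent to a quadratic inequality, which can be
integrated over the spectrum of the self-adjoint longitudinal operator.
This gives a spectral mapping formula, Theorem~\ref{thm:sa}, and the waveguide
result follows from it by taking differences and intersections of sets; see
Theorem~\ref{thm:WG}. No result of~\cite{LS} is used in our proofs.

%--------------------------------------------------------
\subsection{Notations and basic concepts}\label{ssec:notation}
%--------------------------------------------------------

We keep close to the notation of~\cite{LS}. Scalar products are linear in the
first argument, $\cC(\cH)$ is the class of closed densely defined operators in
$\cH$, and the signs $\pm$ are identified with $\pm1$. The symbol $\odot$ stands
for the algebraic tensor product and $\otimes$ for its completion.
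An \emph{approximate eigensequence} for $T\in\cC(\cH)$ at $\lm$ consists of unit
vectors $f_n\in\dom T$ with $(T-\lm)f_n\to0$. The set of $\lm$ for which one
exists is $\sap(T)$.

\begin{dfn}\label{def:type}
	Let $\tau\in\{+,-\}$. The set $\sigma_{\tau\tau}(T)$ consists of those
	$\lm\in\sap(T)$ for which every approximate eigensequence satisfies
	\[
		\liminf_{n\to\infty}\tau[f_n,f_n]>0 .
	\]
	Points of $\spp(T)$ are of \emph{positive type} and points of $\smm(T)$ are of
	\emph{negative type}. We put
	$\snd(T):=\sap(T)\setminus(\spp(T)\cup\smm(T))$.
\end{dfn}

It suffices to test sequences from a core of $T$. Indeed, approximating in the
graph norm and normalizing changes $f_n$, $(T-\lm)f_n$ and $[f_n,f_n]$ only by
null sequences.

Throughout, $J_k$ is a bounded symmetric involution in $\cH_k$ and
$[\cdot,\cdot]_k:=(J_k\cdot,\cdot)_k$, $k=1,2$. In $\cH_1\otimes\cH_2$ we use
$J:=J_1\otimes J_2$. For $T_k\in\cC(\cH_k)$ we set
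\begin{equation}\label{eq:S}
	S:=T_1\odot I_2+I_1\odot T_2,\qquad
	\dom S:=\dom T_1\odot\dom T_2,\qquad \sfS:=\overline S .
\end{equation}
The closure exists because $S^*$ extends the densely defined operator
$T_1^*\odot I_2+I_1\odot T_2^*$.

%********************************************************
\section{Definite type spectra of tensor sums}\label{sec:main}
%********************************************************

The hypothesis is that of~\cite[Assumption~2.3]{LS} with sectoriality omitted.

\begin{hyp}\label{hyp}
	For $k=1,2$, let $T_k\in\cC(\cH_k)$. Let $P_k^\pm$ be bounded projections in
	$\cH_k$ and let $\varkappa_k^\pm>0$ be constants such that
	\begin{enumerate}[{\upshape (i)}]
		\item $P_k^+P_k^-=P_k^-P_k^+=0$;
		\item $P_k^\pm T_k\subset T_kP_k^\pm$;
		\item $\pm[x,x]_k\ge\varkappa_k^\pm\|x\|_k^2$ for all $x\in P_k^\pm\cH_k$.
	\end{enumerate}
\end{hyp}

Put $P_k^\rmr:=I_k-P_k^+-P_k^-$, $\cI:=\{+,-,\rmr\}$ and
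$\cH_k^\mu:=P_k^\mu\cH_k$. For $\mu,\nu\in\cI$, the \emph{block} $S^{\mu\nu}$ is
the restriction of $S$ to
$(\dom T_1\cap\cH_1^\mu)\odot(\dom T_2\cap\cH_2^\nu)$. It acts in
$\cH_1^\mu\otimes\cH_2^\nu$, and its closure is denoted by $\sfS^{\mu\nu}$.
The blocks that are \emph{active} at $\lm$ are indexed by
\[
	\cA(\lm):=\big\{(\mu,\nu)\in\cI^2\colon \lm\in\sap(\sfS^{\mu\nu})\big\}.
\]

In each of the three spaces we write $\jn{f}:=|[f,f]|^{1/2}$. By
Assumption~\ref{hyp}\,(iii), $\pm[\cdot,\cdot]_k$ is a scalar product on
$\cH_k^\pm$ with the norm $\jn{\cdot}$, as is usual for uniformly definite
subspaces~\cite[\S I.5]{AI}. Let $\theta_k\in[0,\infty)$ be the least constant
such that
\begin{equation}\label{eq:theta}
	|[x,y]_k|\le\theta_k\jn{x}\jn{y},\qquad x\in\cH_k^+,\quad y\in\cH_k^- .
\end{equation}

The only tool we need is the textbook bound $\|A\otimes B\|\le\|A\|\|B\|$,
written for forms.

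\begin{lem}\label{lem:product}
	For $k=1,2$, let $X_k$, $Y_k$ be pre-Hilbert spaces and let $b_k$ be a
	sesquilinear form on $X_k\times Y_k$ with $|b_k(x,y)|\le c_k\|x\|\|y\|$.
	Then the product form $b$ satisfies $|b(f,g)|\le c_1c_2\|f\|\|g\|$ for all
	$f\in X_1\odot X_2$ and $g\in Y_1\odot Y_2$.
\end{lem}

\begin{proof}
	Since $f$ and $g$ are finite sums of elementary tensors, we may take the four
	spaces finite-dimensional. By the singular value decomposition, $b_k$ is
	diagonal in suitable orthonormal bases, with entries in $[0,c_k]$. So $b$ is
	diagonal in the suitably ordered product bases, with entries in $[0,c_1c_2]$.
\end{proof}

\begin{thm}\label{thm:main}
	Let Assumption~\ref{hyp} hold, let $\tau\in\{+,-\}$, and let $\lm\in\C$ satisfy
	\[
		\varnothing\ne\cA(\lm)\subset\{(+,\tau),\,(-,-\tau)\}.
	\]
	If $\cA(\lm)$ has two elements, assume also that $\theta_1\theta_2<1$.
	Then $\lm\in\sigma_{\tau\tau}(\sfS)$.
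\end{thm}

\begin{proof}
	The blocks are restrictions of $\sfS$, so $\lm\in\sap(\sfS)$. Let $\{f_n\}_n$
	be an approximate eigensequence at $\lm$, taken from the core $\dom S$.
	The operators $P^{\mu\nu}:=P_1^\mu\odot P_2^\nu$ are bounded and add up to the
	identity. By Assumption~\ref{hyp}\,(ii) they map $\dom S$ into
	$\dom S^{\mu\nu}$, and
	\[
		(S^{\mu\nu}-\lm)P^{\mu\nu}f_n=P^{\mu\nu}(S-\lm)f_n\to0 .
	\]
	If $(\mu,\nu)\notin\cA(\lm)$, then $S^{\mu\nu}-\lm$ is bounded below, so
	$P^{\mu\nu}f_n\to0$. Keeping only the active components, we obtain
	\begin{equation}\label{eq:split}
		f_n=g_n+h_n+o(1),\qquad
		g_n\in\cH_1^+\odot\cH_2^{\tau},\quad h_n\in\cH_1^-\odot\cH_2^{-\tau}.
	\end{equation}
	If only one block is active, then one of $\{g_n\}_n$, $\{h_n\}_n$ is zero and we
	put $\theta:=0$. Otherwise we put $\theta:=\theta_1\theta_2$.

	Equip $\cH_k^\pm$ with the scalar products $\pm[\cdot,\cdot]_k$. The induced
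	scalar product on each of the two spaces in~\eqref{eq:split} is
	$\tau[\cdot,\cdot]$. Let $\varkappa$ be the smallest of the four constants
	$\varkappa_k^\pm$. In the norms $\jn{\cdot}$, the form $(\cdot,\cdot)_k$ is
	bounded by $\varkappa^{-1}$ on $\cH_k^\pm\times\cH_k^\pm$, and the form
	$[\cdot,\cdot]_k$ is bounded by $\theta_k$ on $\cH_k^\pm\times\cH_k^\mp$.
	Lemma~\ref{lem:product} therefore gives
	\[
		\varkappa\|g_n\|\le\jn{g_n},\qquad
		\varkappa\|h_n\|\le\jn{h_n},\qquad
		|[g_n,h_n]|\le\theta\jn{g_n}\jn{h_n}.
	\]
	Consequently,
	\[
		\tau[g_n+h_n,g_n+h_n]
		\ge(1-\theta)\big(\jn{g_n}^2+\jn{h_n}^2\big)
		\ge\tfrac12(1-\theta)\varkappa^2\|g_n+h_n\|^2 ,
	\]
	and~\eqref{eq:split} yields
	$\liminf_{n\to\infty}\tau[f_n,f_n]\ge\frac12(1-\theta)\varkappa^2>0$.
\end{proof}

In~\cite{LS} the blocks are grouped into three direct sums. The operator $\sfS^+$
is the sum of $\sfS^{++}$ and $\sfS^{--}$, the operator $\sfS^-$ is the sum of
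$\sfS^{+-}$ and $\sfS^{-+}$, and $\sfS^\rmr$ is the sum of the other five blocks.
The spectrum of a finite direct sum is the union of the spectra of its summands,
and the same is true of $\sap$. For m-sectorial $T_1$ and $T_2$, the following is
exactly \cite[Thm.~2.5]{LS}.

\begin{cor}\label{cor:LS}
	Let Assumption~\ref{hyp} hold and let $\{\mu,\nu\}=\{+,-\}$. Then:
	\begin{enumerate}[{\upshape (i)}]
		\item $\sap(\sfS^{\mu\mu})\setminus
		\big(\sigma(\sfS^-)\cup\sigma(\sfS^\rmr)\cup\sigma(\sfS^{\nu\nu})\big)
		\subset\spp(\sfS)$;
		\item $\sap(\sfS^{\mu\nu})\setminus
		\big(\sigma(\sfS^+)\cup\sigma(\sfS^\rmr)\cup\sigma(\sfS^{\nu\mu})\big)
		\subset\smm(\sfS)$;
		\item $\sap(\sfS^\mu)\setminus\big(\sigma(\sfS^\nu)\cup\sigma(\sfS^\rmr)\big)
		\subset\sigma_{\mu\mu}(\sfS)$, provided that
		\[
			|[x,y]_k|\le\varkappa_k^{+-}\|x\|_k\|y\|_k,\qquad
			x\in\cH_k^+,\quad y\in\cH_k^-,\quad k=1,2,
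		\]
		with constants $\varkappa_k^{+-}\ge0$ satisfying
		$(\varkappa_1^{+-}\varkappa_2^{+-})^2
		<\varkappa_1^+\varkappa_2^+\varkappa_1^-\varkappa_2^-$.
	\end{enumerate}
\end{cor}

\begin{proof}
	Let $\lm$ belong to the left-hand side. In~(i) we have
	$\cA(\lm)=\{(\mu,\mu)\}$, and in~(ii) we have $\cA(\lm)=\{(\mu,\nu)\}$.
	In~(iii), $\cA(\lm)$ is a non-empty subset of $\{(+,\mu),(-,-\mu)\}$, and
	$\theta_1\theta_2<1$ because
	$\theta_k\le\varkappa_k^{+-}(\varkappa_k^+\varkappa_k^-)^{-1/2}$.
	In each case Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:sharp}
	The condition $\theta_1\theta_2<1$ cannot be relaxed. Take any projections
	satisfying Assumption~\ref{hyp}\,(i) and~(iii) with $\theta_1\theta_2\ge1$, and set
	\[
		T_1:=P_1^+-P_1^-+3P_1^\rmr,\qquad T_2:=P_2^--P_2^++3P_2^\rmr .
	\]
	Then $\cA(0)=\{(+,+),(-,-)\}$. Choose $x_k^\pm\in\cH_k^\pm$ with
	$\jn{x_k^\pm}=1$ and let $[x_k^+,x_k^-]_k$ tend to $\theta_k$. The vectors
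	$f:=x_1^+\otimes x_2^+-x_1^-\otimes x_2^-$ lie in $\ker\sfS$ and satisfy
	$\|f\|\ge\|P^{++}\|^{-1}$, while $[f,f]\to2-2\theta_1\theta_2\le0$.
	Hence $0\notin\spp(\sfS)$.
\end{remark}

%********************************************************
\section{Application: the \texorpdfstring{$\PT$}{PT}-symmetric waveguide}
\label{sec:appl}
%********************************************************

In the waveguide one of the two factors is self-adjoint and its involution is the
identity. This allows us to dispense with Assumption~\ref{hyp}, and the present
section is independent of Section~\ref{sec:main}.

%--------------------------------------------------------
\subsection{The model}
%--------------------------------------------------------

Let $a>0$, $\I:=(-a,a)$, $\Omega:=\R\times\I$, $\alpha_0\in\R$ and
$V_0\in L^\infty(\R;\R)$. The longitudinal operator in $L^2(\R)$ and the
transversal operator in $L^2(\I)$ are
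\begin{align*}
	\sfH^\R\psi&:=-\psi''+V_0\psi, & \dom\sfH^\R&:=H^2(\R),\\
	\sfH^\I\psi&:=-\psi'', &
	\dom\sfH^\I&:=\big\{\psi\in H^2(\I)\colon
	\psi'(\pm a)+\ii\alpha_0\psi(\pm a)=0\big\}.
\end{align*}
The first is self-adjoint and bounded below. The second is closed and densely
defined, and integration by parts gives
\begin{equation}\label{eq:accretive}
	\Re(\sfH^\I\psi,\psi)=\|\psi'\|^2\ge0,\qquad\psi\in\dom\sfH^\I .
\end{equation}
The waveguide $\sfH^\Omega$ is the operator $\sfS$ in~\eqref{eq:S} for
$T_1=\sfH^\R$ and $T_2=\sfH^\I$. The involutions are $J_1:=I_1$ and $J_2:=\cP$,
where $(\cP\psi)(y):=\psi(-y)$.

%--------------------------------------------------------
\subsection{Types of the transversal eigenvalues}
%--------------------------------------------------------

The eigenvalues of $\sfH^\I$ were found in~\cite{KBZ} and their types
in~\cite[Prop.~3.4]{LS}. We repeat the computation for completeness; it is needed
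only for the explicit formulas in the case $V_0\equiv0$. Put $\lm_0:=\alpha_0^2$
and $\lm_n:=k_n^2$, where $k_n:=\pi n/(2a)$, $n\in\N$. Let
$\mu_0\le\mu_1\le\dots$ be the non-decreasing rearrangement of
$\lm_0,\lm_1,\dots$, with repetitions kept.

\begin{prop}\label{prop:trans}
	We have $\sap(\sfH^\I)=\{\mu_j\colon j\ge0\}$. A repeated value belongs to
	$\snd(\sfH^\I)$. Any other $\mu_j$ is of positive type for even $j$ and of
	negative type for odd $j$.
\end{prop}

\begin{proof}
	By~\eqref{eq:accretive}, approximate eigensequences are bounded in $H^1(\I)$.
	So each of their subsequences has a further subsequence converging in $L^2(\I)$
	to an eigenfunction. The boundary condition at $-a$ makes the eigenspaces
	one-dimensional. Thus $\sap(\sfH^\I)$ consists of eigenvalues, and the type is
	the sign of $[\psi,\psi]_2$ for an eigenfunction $\psi$.

	If $\sfH^\I\psi=\lm\psi$ with $\psi\neq0$, then $\phi:=\psi'+\ii\alpha_0\psi$
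	satisfies $-\phi''=\lm\phi$ and $\phi(\pm a)=0$. Hence either $\phi=0$ and
	$\lm=\lm_0$, or $\lm=\lm_n$ for some $n\in\N$. All these values occur, with the
	eigenfunctions
	\[
		\psi_0(y)=\mathrm{e}^{-\ii\alpha_0y},\qquad
		\psi_n(y)=k_n\cos(k_n(y+a))-\ii\alpha_0\sin(k_n(y+a)).
	\]
	Since $\cP\psi_n=(-1)^n\overline{\psi_n}$ for all $n\ge0$, we get
	\[
		[\psi_0,\psi_0]_2=\frac{\sin(2a\alpha_0)}{\alpha_0},\qquad
		[\psi_n,\psi_n]_2=(-1)^na(\lm_n-\lm_0),\quad n\in\N,
	\]
	where the first expression means $2a$ if $\alpha_0=0$. A repeated value
	therefore has a neutral eigenfunction. For $n\in\N$ we have $\lm_n=\mu_n$ if
	$\lm_n>\lm_0$, and $\lm_n=\mu_{n-1}$ if $\lm_n<\lm_0$. If $\lm_0$ is not
	repeated, then $\lm_0=\mu_m$, where $m$ is the integer part of
	$2a|\alpha_0|/\pi$. In each of these three cases the sign at $\mu_j$ is $(-1)^j$.
\end{proof}

%--------------------------------------------------------
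\subsection{Tensor sums with a self-adjoint factor}
%--------------------------------------------------------

The sets that behave well under addition are
\begin{equation}\label{eq:N}
	\cN_\pm(T):=\sap(T)\setminus\sigma_{\pm\pm}(T)=\sigma_{\mp\mp}(T)\cup\snd(T).
\end{equation}
The next lemma is a variant of a known compactness lemma, see
\cite[Lem.~2]{AJT} and~\cite[Thm.~3.6]{PT}. There the conclusion is an
implication between two inequalities. In the manner of Finsler's
lemma~\cite{Finsler}, we merge them into one quadratic inequality, which has the
advantage that it can be integrated.

\begin{lem}\label{lem:ineq}
	Let $T\in\cC(\cH)$ and let $K\subset\C$ be closed. Assume that the points
	$z\in K$ for which $\|(T-z)f\|\le2$ for some unit vector $f\in\dom T$ form a
	bounded set. Then $K\cap\cN_+(T)=\varnothing$ if and only if there is $n\in\N$
	such that, for all $z\in K$,
	\begin{equation}\label{eq:ineq}
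		[f,f]+n\|(T-z)f\|^2\ge\tfrac1n\|f\|^2,\qquad f\in\dom T .
	\end{equation}
\end{lem}

\begin{proof}
	If~\eqref{eq:ineq} holds, then every approximate eigensequence at $z$ satisfies
	$\liminf_j[f_j,f_j]\ge1/n$, so $z\notin\cN_+(T)$. If no $n$ works for all
	$z\in K$, there are $z_n\in K$ and unit vectors $f_n$ with
	$[f_n,f_n]+n\|(T-z_n)f_n\|^2<1/n$. Then $[f_n,f_n]<1/n$ and, since
	$[f_n,f_n]\ge-1$, also $\|(T-z_n)f_n\|^2<2/n$. Thus $\{z_n\}_n$ is bounded, and
	any of its accumulation points lies in $K\cap\cN_+(T)$.
\end{proof}

\begin{thm}\label{thm:sa}
	Let $T_1$ be self-adjoint and bounded below in a separable space $\cH_1$, and let
	$J_1=I_1$. Let $T_2\in\cC(\cH_2)$ satisfy $\Re(T_2y,y)_2\ge c\|y\|_2^2$ on
	$\dom T_2$ for some $c\in\R$. Then
	\[
		\cN_\pm(\sfS)=\sigma(T_1)+\cN_\pm(T_2).
	\]
\end{thm}

\begin{proof}
	The lower sign follows from the upper one on replacing $J_2$ by $-J_2$.
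	Fix $\lm\in\C$ and put $K:=\lm-\sigma(T_1)$. We must show that
	$\lm\notin\cN_+(\sfS)$ if and only if $K\cap\cN_+(T_2)=\varnothing$.
	Lemma~\ref{lem:ineq} applies to $\sfS$ and $\{\lm\}$. It also applies to $T_2$
	and $K$, because $T_1$ is bounded below and
	$\|(T_2-\lm+t)y\|_2\ge c-\Re\lm+t$ for real $t$ and unit vectors $y$.
	So it suffices to show, for each fixed $n$, that~\eqref{eq:ineq} holds for
	$(T,z)=(\sfS,\lm)$ if and only if it holds for $(T,z)=(T_2,\lm-t)$ for all
	$t\in\sigma(T_1)$.

	Suppose that it holds for $(\sfS,\lm)$. Given $t\in\sigma(T_1)$ and
	$y\in\dom T_2$, insert $f=x_j\otimes y$, where $\{x_j\}_j$ is an approximate
	eigensequence for $T_1$ at $t$. Letting $j\to\infty$ gives the inequality for
	$(T_2,\lm-t)$ and the vector $y$.

	Conversely, by the spectral theorem~\cite[Thm.~VIII.4]{RS} we may assume that
	$T_1$ is multiplication by a function $t\colon X\to\sigma(T_1)$ in a space
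	$L^2(X)$. Every $f\in\dom S$ is then a function on $X$ with values in
	$\dom T_2$, and
	\[
		((S-\lm)f)(\omega)=(T_2-\lm+t(\omega))f(\omega),\qquad
		(Jf)(\omega)=J_2f(\omega).
	\]
	Apply the inequality for $(T_2,\lm-t(\omega))$ to $f(\omega)$ and integrate over
	$X$. This gives the inequality for $(\sfS,\lm)$ on $\dom S$, and by continuity in
	the graph norm on $\dom\sfS$.
\end{proof}

Fibre decompositions have been used before in the study of sign types, for
instance for periodic indefinite Sturm--Liouville operators in~\cite{Philipp}.

%--------------------------------------------------------
\subsection{Definite type spectra of the waveguide}
%--------------------------------------------------------

Put
\[
	\cM_\mu:=\sigma(\sfH^\R)+\sigma_{\mu\mu}(\sfH^\I),\qquad\mu\in\{+,-,0\}.
\]
The following statement is \cite[Thm.~3.6]{LS}.

\begin{thm}\label{thm:WG}
	For all $\alpha_0\in\R$ and $V_0\in L^\infty(\R;\R)$,
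	\[
		\sigma_{\pm\pm}(\sfH^\Omega)=\cM_\pm\setminus(\cM_\mp\cup\cM_0),\qquad
		\snd(\sfH^\Omega)=\cM_0\cup(\cM_+\cap\cM_-).
	\]
	If $V_0\equiv0$, then
	\[
		\spp(\sfH^\Omega)=[\mu_0,\mu_1),\qquad
		\smm(\sfH^\Omega)=\varnothing,\qquad
		\snd(\sfH^\Omega)=[\mu_1,\infty).
	\]
\end{thm}

\begin{proof}
	By~\eqref{eq:accretive}, Theorem~\ref{thm:sa} applies and gives
	$\cN_\pm(\sfH^\Omega)=\cM_\mp\cup\cM_0$. By~\eqref{eq:N}, every operator
	satisfies $\sigma_{\pm\pm}=\cN_\mp\setminus\cN_\pm$ and $\snd=\cN_+\cap\cN_-$.
	This proves the first claim. If $V_0\equiv0$, then $\sigma(\sfH^\R)=[0,\infty)$.
	By Proposition~\ref{prop:trans}, the least points of $\cN_-(\sfH^\I)$ and
	$\cN_+(\sfH^\I)$ are $\mu_0$ and $\mu_1$, respectively, also when $\mu_0=\mu_1$.
	Hence $\cN_-(\sfH^\Omega)=[\mu_0,\infty)$ and
	$\cN_+(\sfH^\Omega)=[\mu_1,\infty)$, which proves the second claim.
\end{proof}

\begin{remark}
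	The results on the real spectrum and the pseudospectra of perturbed waveguides,
	\cite[Thms.~3.8 and~3.10]{LS}, are obtained there by combining the statement of
	Theorem~\ref{thm:WG} with the stability theorems of~\cite{ABJT,AJT}. That step is
	unchanged, and we do not repeat it.
\end{remark}

\end{document}
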